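\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\D{\Delta}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}

\title[Compound Du Val singularities and minimal log discrepancies]{Compound Du Val singularities and minimal log discrepancies in higher dimensions}
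\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singular point of a threefold has minimal log discrepancy $2$ exactly when it is compound Du Val. In dimension $n$ the value $n-1$ is expected to play the same role, and this is known for local complete intersections. We prove it for arbitrary log pairs, at every point where the tangent directions of smooth curves form a set of dimension at least $n-3$. All compound Du Val points have this property, so the result characterizes them in every dimension. It applies to all singularities whose tangent cone has a generically reduced component. Under the same condition, we deduce that compound Du Val singularities are detected by the contact structure of the link.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\D)$ be a log pair of dimension $n \ge 3$. That is, $X$ is a normal complex variety and $\D$ is an effective $\R$-divisor such that $K_X+\D$ is $\R$-Cartier. Given a closed point $x \in X$, a \emph{divisor over $x$} is a prime divisor $E$ on a resolution of $X$ whose image in $X$ is $x$. The \emph{minimal log discrepancy} $\mld_x(X,\D)$ is the infimum of the log discrepancies $a_E(X,\D)$ of these divisors.

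A smooth point has minimal log discrepancy $n$. A singular point is \emph{compound Du Val} (cDV) if a general surface section through it has a Du Val singularity. Such a point is a hypersurface double point, and its minimal log discrepancy is $n-1$. In dimension three there is a converse, due to Reid, Kawamata, and Markushevich, and to Ambro in the case of pairs.

\begin{thm}[\cite{Rei80,Kaw93,Mar96,Amb99}]
If $n=3$, then $\mld_x(X,\D) \ge 2$ if and only if either $X$ is smooth at $x$ and $\mult_x\D \le 1$, or $X$ is cDV at $x$ and $x \notin \Supp\D$.
\end{thm}

Shokurov conjectured that $\mld_x(X,\D) \le n$ in every dimension, and that values larger than $n-1$ occur only at smooth points \cite{Sho02}. We are interested in what happens at the value $n-1$, where the expected answer is the following.

\begin{conj}
\label{c:cDV}
We have $\mld_x(X,\D) \ge n-1$ if and only if either $X$ is smooth at $x$ and $\mult_x\D \le 1$, or $X$ is cDV at $x$ and $x \notin \Supp\D$.
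\end{conj}

Ishii and Reguera solved the analogous problem for Mather--Jacobian discrepancies. These agree with the usual discrepancies on local complete intersections, so their result contains the following one.

\begin{thm}[\cite{IR13}]
\label{t:IR}
Conjecture~\ref{c:cDV} holds if $X$ is a local complete intersection at $x$. In the two cases of the conjecture, $\mld_x(X,\D)$ equals $n-\mult_x\D$ and $n-1$, respectively.
\end{thm}

The difficulty is therefore to bound the embedding dimension of $X$. Most work beyond complete intersections has concerned the upper bound $n$. Kawakita obtained the sharp bound for a class of Gorenstein terminal fourfolds by studying their hyperplane sections \cite{Kaw11}. De Fernex and Tu proved that $\mld_x(X) \le n$, with equality only at smooth points, when the exceptional divisor of the normalized blow-up of $x$ has a generically reduced component \cite{dFT16}. Proofs of the general bound $\mld_x(X,\D) \le n$ have recently been announced by Landi and by Liu \cite{Lan26,Liu26}; we do not use them. None of these statements describes the singularities with minimal log discrepancy $n-1$ in arbitrary dimension.

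In this paper, we prove the conjecture when there are enough smooth curves through $x$. For a divisor $E$ over $x$, let $\delta(E)$ be the dimension of its center on the blow-up of the maximal ideal $\fm_x$, and set
\[
\sigma_x(X) := \max\{\delta(E) \mid \ord_E(\fm_x) = 1\},
\]
with $\sigma_x(X) = -1$ if there is no such $E$. Lifting arcs to a log resolution of $\fm_x$ shows that $\sigma_x(X)$ is the dimension of the set of tangent directions, in $\P(T_xX)$, of the smooth curve germs through $x$ that are not contained in $\Sing X$. The hypothesis of \cite{dFT16} says that $\sigma_x(X)$ takes its largest possible value $n-1$.

\begin{thm}
\label{t:main}
For a log pair $(X,\D)$ of dimension $n \ge 3$ and a closed point $x \in X$, the following are equivalent:
\begin{enumerate}
\item $\mld_x(X,\D) \ge n-1$ and $\sigma_x(X) \ge n-3$;
\item either $X$ is smooth at $x$ and $\mult_x\D \le 1$, or $X$ is cDV at $x$ and $x \notin \Supp\D$.
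\end{enumerate}
\end{thm}

The singularity is not assumed to be isolated, Cohen--Macaulay, or $\Q$-Gorenstein. Nothing similar holds at the value $n-2$. For instance, the cone over the Grassmannian $\mathrm{Gr}(2,5)$ has $n=7$, $\sigma = 6$, and minimal log discrepancy $5$, and it is not a complete intersection.

\begin{cor}
\label{c:cases}
Conjecture~\ref{c:cDV} holds in each of the following cases:
\begin{enumerate}
\item the tangent cone of $X$ at $x$, or the exceptional divisor of the normalized blow-up of $x$, has a generically reduced irreducible component;
\item the minimal Mather log discrepancy of $X$ at $x$ is at most $n+2$.
\end{enumerate}
\end{cor}

McLean showed how to recover minimal log discrepancies from the contact structure of the link \cite{McL16}. Combined with his work, the theorem has the following consequence. Contact structures are understood to be cooriented.

\begin{cor}
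\label{c:link}
Let $x \in X$ be a normal isolated singularity of dimension $n \ge 3$ with $\sigma_x(X) \ge n-3$. If its link is contactomorphic to the link of an isolated cDV singularity, then $X$ is cDV at $x$. In particular, it is a hypersurface double point.
\end{cor}

To prove Theorem~\ref{t:main} we cut $X$ by $n-3$ general hyperplanes through $x$. This lowers the log discrepancy of a divisor $E$ by $(n-3)\ord_E(\fm_x)$. The resulting threefold could thus be far from log canonical, and we keep good control only of the divisors with $\ord_E(\fm_x)=1$. The main step is to show that these divisors suffice.

\begin{thm}
\label{t:3fold}
Let $(V,B)$ be a three-dimensional log pair, $v \in V$ a closed point, and $t \in \fm_v$. Call a divisor $F$ over $v$ \emph{simple} if $\ord_F(t) = 1$. Assume that simple divisors exist and that all of them satisfy $a_F(V,B) \ge 2$. If $V$ is singular at $v$, then:
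\begin{enumerate}
\item $v \notin \Supp B$ and $V$ is canonical at $v$;
\item $a_F(V)$ is an integer for every simple divisor $F$;
\item if $K_V$ is Cartier at $v$, then $V$ has a hypersurface singularity at $v$.
\end{enumerate}
\end{thm}

The proof uses a minimal model over $V$ and a dimension count in spaces of twisted arcs at its terminal points.

We do not prove Conjecture~\ref{c:cDV} in full. By Theorem~\ref{t:main}, the conjecture is equivalent to the assertion that $\mld_x(X,\D) \ge n-1$ implies $\sigma_x(X) \ge n-3$, and we do not know how to prove this implication for $n \ge 4$.

\section{Hyperquotient singularities}
\label{s:hq}

Divisors over a closed point and their log discrepancies depend only on the analytic germ, and in this section we work with germs.

Let $\mu_r$ act diagonally on $\C^{n+1}$, and let $f$ be a semi-invariant convergent power series vanishing at the origin. Assume that $S^\sharp = \{f=0\}$ is normal with canonical singularities, and that the action on $S^\sharp$ is free in codimension one. Let $S = S^\sharp/\mu_r$. The case where $S^\sharp$ is smooth is included, with $f = x_{n+1}$ an invariant coordinate.

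Write the action of $g \in \mu_r$ as $x_i \mapsto e^{2\pi\sqrt{-1}\,w_i}x_i$ with $0 < w_i \le 1$. Give $x_i$ the weight $w_i$, let $w(f)$ be the least weight of a monomial of $f$, and set
\[
\alpha(g) := \sum_{i=1}^{n+1} w_i - w(f).
\]
The weights of the monomials of $f$ are congruent modulo $\Z$. Hence $g$ multiplies the form
\[
\theta := \frac{dx_1 \wedge \dots \wedge dx_{n+1}}{f}
\]
by $e^{2\pi\sqrt{-1}\,\alpha(g)}$. The residue of $\theta$ generates the canonical sheaf of $S^\sharp$.

The first lemma pairs $g$ with its inverse, as is customary in the study of terminal singularities \cite{Rei87}. We denote by $\Fix(g)$ the fixed locus of $g$ in $S^\sharp$.

\begin{lem}
\label{l:inverse}
We have $\alpha(g) + \alpha(g^{-1}) \le n + \dim\Fix(g)$.
\end{lem}

\begin{proof}
Let $w'_i$ be the weights of $g^{-1}$, and let $L \subset \C^{n+1}$ be the subspace fixed by $g$. Then $\sum (w_i+w_i') = n+1+\dim L$. If $f$ is $g$-invariant, then $w(f)$ and $w'(f)$ are positive integers, and $\dim\Fix(g) \ge \dim L - 1$. Otherwise $w(f)+w'(f)$ is still a positive integer, and $f$ vanishes on $L$, so that $\dim\Fix(g) = \dim L$. The inequality follows in both cases.
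\end{proof}

The first assertion of the next proposition is a form of inversion of adjunction, in the spirit of \cite{EMY03,NS22}. What we need in addition is the control of $\ord_G(h)$. Twisted arcs are parameterized as in \cite{DL02}. The use of high contact to force a center onto the strict transform of a divisor also appears in \cite{GNS26}.

\begin{prop}
\label{p:arcs}
For every $g \in \mu_r$ there is a divisor $G$ over $0 \in S$ with $a_G(S) \le \alpha(g)$.

Suppose moreover that $h$ is a function on $S$ vanishing at $0$, and that there are holomorphic germs $u_i(s)$ such that the arc $x_i = s^{w_i}u_i(s)$ lies on $S^\sharp$ and $h$ has order one in $s$ along it. Then $G$ can be chosen with $\ord_G(h) = 1$.
\end{prop}

\begin{proof}
Let $A = \C^{n+1}/\mu_r$. No nontrivial element of $\mu_r$ fixes a hyperplane pointwise, since it would then fix a divisor of $S^\sharp$. The pair $(\C^{n+1},S^\sharp)$ is plt by inversion of adjunction, and hence so is $(A,S)$ \cite[5.50 and 5.20]{KM98}. Fix a log resolution $\widetilde A \to A$ of $(A,S)$ on which the fiber over $0$ is a divisor. Let $\widetilde S$ be the strict transform of $S$ and $E_j$ the exceptional divisors. The numbers $a_j := a_{E_j}(A,S)$ are positive.

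Consider the map
\[
\Phi(u_1,\dots,u_{n+1},s) = [s^{w_1}u_1,\dots,s^{w_{n+1}}u_{n+1}] \in A.
\]
It is well defined and holomorphic near the hyperplane $\{s=0\} \subset \C^{n+2}$, which it contracts to $0$. Write
\[
f(s^{w_1}u_1,\dots,s^{w_{n+1}}u_{n+1}) = s^{w(f)}\tilde f(u,s).
\]
Here $\tilde f$ is a power series in $s$ whose coefficients are polynomials in $u$. We have
\begin{equation}
\label{e:form}
\Phi^*\theta \wedge \frac{ds}{s} = s^{\alpha(g)}\,\frac{du_1 \wedge\dots\wedge du_{n+1}\wedge ds}{s\,\tilde f}.
\end{equation}
Fractional powers, here and below, disappear after taking $r$-th tensor powers. Let $\gamma$ be the arc $(u(s),s)$ on $\C^{n+2}$, where we take $u(s) = 0$ if no arc is given. In either case $\tilde f$ vanishes along $\gamma$.

Fix a large integer $m$. The arcs on $\C^{n+2}$ with $\ord(s) \ge 1$ and $\ord(\tilde f) \ge m$ form a closed cylinder. It is defined by $m+1$ polynomial equations, since only $\tilde f$ modulo $s^m$ matters. Let $C$ be an irreducible component containing $\gamma$, so that $\codim C \le m+1$. By \cite{ELM04} (see also \cite{dFEI08}), the order of vanishing along the generic arc of $C$ is a divisorial valuation $q\ord_F$ with $q\,a_F(\C^{n+2}) \le \codim C$. As $s$ has order one along $\gamma$, we get $q=1$ and
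\[
\ord_F(s) = 1, \qquad \ord_F(\tilde f) \ge m, \qquad a_F(\C^{n+2}) \le m+1.
\]
The order of the form \eqref{e:form} along $F$ is therefore at most $\alpha(g)-1$.

Near a general point of $F$, the map $\Phi$ lifts to a holomorphic map to $\widetilde A$. Let $p \in \widetilde A$ be the image of this point. Let $z_j$ be a local equation of $E_j$ at $p$, and set $e_j := \ord_F(z_j) \ge 0$. Near $p$ we can write $\theta = \prod z_j^{a_j}\cdot\theta_0$, where $\theta_0$ has logarithmic poles along $\widetilde S + \sum E_j$. The pull-back of $\theta_0$, wedged with $ds/s$, has at most a simple pole along $F$. It follows that
\begin{equation}
\label{e:bound}
\sum_j a_je_j \le \alpha(g).
\end{equation}
In particular, the $e_j$ are bounded independently of $m$. On the other hand, $f^r$ is a function on $A$ with $\ord_F(\Phi^*f^r) \ge rm$, and its divisor on $\widetilde A$ is supported on $\widetilde S + \sum E_j$. For $m$ large this forces $p \in \widetilde S$.

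Since $p$ lies over $0$, it belongs to some $E_k$ that is contracted to $0$, and then $e_k \ge 1$. Let $G$ be the component of $E_k \cap \widetilde S$ through $p$. Taking the residue of $\theta$ along $\widetilde S$ gives $a_G(S) = a_k$, and $a_k \le \alpha(g)$ by \eqref{e:bound}.

For the last assertion, extend $h$ to a function on $A$. Then $\Phi^*h$ is divisible by $s$ and has order one along $\gamma \in C$, so $\ord_F(\Phi^*h) = 1$. On $\widetilde A$ the function $h$ is divisible by $z_k$, and $e_k \ge 1$. Hence $h/z_k$ is a unit at $p$, and $\ord_G(h) = 1$.
\end{proof}

\begin{cor}
\label{c:terminal}
Let $y$ be a singular point of a terminal threefold $W$, let $t \in \fm_y$, and let $\gamma$ be a holomorphic arc through $y$ along which $t$ has order one. Then there is a divisor $G$ over $y$ with $\ord_G(t) = 1$ and $a_G(W) \le 2$. If $\gamma$ does not lift to the index one cover of $W$ at $y$, then $G$ can be chosen with $a_G(W) < 2$.
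\end{cor}

\begin{proof}
By \cite{Rei83}, the index one cover $W^\sharp$ is smooth or an isolated cDV singularity, and its Galois group $\mu_r$ acts freely away from the origin. We are thus in the above setting with $n=3$. Let $s$ be the parameter of $\gamma$. After the substitution $s = \tau^r$ the arc lifts to $W^\sharp$, and replacing $\tau$ by $e^{2\pi\sqrt{-1}/r}\tau$ changes the lift by an element $g \in \mu_r$. Hence the lift has the form $x_i = s^{w_i}u_i(s)$, where $w_i$ are the weights of $g$. Proposition~\ref{p:arcs} gives a divisor $G$ with $\ord_G(t) = 1$ and $a_G(W) \le \alpha(g)$.

If $g \ne 1$, then $\alpha(g)+\alpha(g^{-1}) \le 3$ by Lemma~\ref{l:inverse}. Since $W$ is terminal, Proposition~\ref{p:arcs} gives $\alpha(g^{-1}) > 1$. Hence $\alpha(g) < 2$.

If $g=1$, then $\gamma$ lifts and $\alpha(g) = 4 - \mult_0 f$. It remains to exclude that $W^\sharp$ is smooth. In that case $r>1$, and $\mu_r$ has no nonzero invariant in the cotangent space of $W^\sharp$. Then $t$ lies in the square of the maximal ideal of $W^\sharp$, which is impossible since it has order one along the lift of $\gamma$.
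\end{proof}

\section{Proof of Theorem~\ref{t:3fold}}

Let $F$ be a simple divisor, realized on a sufficiently high resolution of $V$, and let $\gamma$ be a holomorphic arc meeting $F$ transversally at a general point. Then $t$ has order one along $\gamma$.

The minimal model program over $V$, run from a resolution, produces a projective birational morphism $\pi \colon W \to V$ such that $W$ is $\Q$-factorial and terminal and $K_W$ is $\pi$-nef. Write
\[
K_W + D = \pi^*(K_V+B).
\]
Then $-D$ is $\pi$-nef and $\pi_*D = B$. By the negativity lemma \cite[3.39]{KM98}, $D$ is effective, and its support either contains $\pi^{-1}(v)$ or is disjoint from it. Let $y \in \pi^{-1}(v)$ be the origin of $\gamma$ on $W$.

Suppose that $\pi^{-1}(v) \subset \Supp D$. We claim that there is a simple divisor $G$ with $a_G(W) \le 2$. If $W$ is singular at $y$, this is Corollary~\ref{c:terminal}. Assume that $W$ is smooth at $y$. Since $V$ is singular at $v$, Zariski's main theorem shows that $\pi^{-1}(v)$ contains an irreducible curve $\Gamma$ through $y$. We have $1 \le \mult_\Gamma(t) \le \mult_y(t) = 1$, so the blow-up of the generic point of $\Gamma$ gives the required $G$. This proves the claim. The center of $G$ lies in $\Supp D$, and therefore
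\[
a_G(V,B) = a_G(W) - \ord_G(D) < 2,
\]
contrary to our assumption.

Thus $D = 0$ over a neighborhood of $v$. On this neighborhood $B = 0$, the divisor $K_V$ is $\Q$-Cartier, and $K_W = \pi^*K_V$. This proves~(1).

We now have $a_F(V) = a_F(W)$, which is an integer if $W$ is smooth at $y$. If $W$ is singular at $y$, then Corollary~\ref{c:terminal} and our assumption show that $\gamma$ lifts to the index one cover. This cover is obtained by extracting an $r$-th root of a local generator $\omega$ of $\O_W(rK_W)$. The form $\omega$ has order $r(a_F(W)-1)$ along $F$, and $\gamma$ is transversal to $F$ at a general point. So the lift can exist only if this order is divisible by $r$. This proves~(2).

For (3), assume that $K_V$ is Cartier and that $v$ is not a hypersurface singularity. By a theorem of Reid \cite[(2.6), (2.10), (2.11)]{Rei80}, the blow-up of such a canonical threefold point is normal and crepant over $V$. We now let $W$ denote a crepant terminalization of this blow-up \cite[6.23]{KM98}, and $y \in W$ the origin of $\gamma$. As $K_W$ is Cartier, $W$ has only isolated hypersurface singularities. The ideal $\fm_v\O_{W,y}$ is principal, and it is generated by $t$ because $t$ has order one along $\gamma$. For the same reason $t \notin \fm_y^2$.

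We claim that the divisor of $t$ is reduced near $y$. This is clear if $W$ is smooth at $y$. Otherwise we can take $t$ as one of four coordinates, and write the equation of $W$ as
\[
f_0(z_1,z_2,z_3) + t f_1(z_1,z_2,z_3,t) = 0, \qquad f_1(0) = 0.
\]
If $f_0$ were divisible by the square of a nonunit $p$, then $W$ would be singular along the positive dimensional set $\{t=p=f_1=0\}$. This proves the claim.

Let $G$ be a component of the divisor of $t$ through $y$. It is contracted to $v$, so it is a simple divisor. Since $W \to V$ is crepant, $a_G(V) = 1$. This contradiction proves~(3). \qed

\section{Proof of Theorem~\ref{t:main}}

We may assume that $X$ is affine. Fix a log resolution $\rho \colon Y \to X$ of $(X,\D)$ and $\fm_x$, and write
\[
K_Y + \sum_i (1-a_i)E_i = \rho^*(K_X+\D), \qquad \fm_x\O_Y = \O_Y\Big(-\sum_i d_iE_i\Big).
\]
A finite dimensional space $\Lambda$ of generators of $\fm_x$ defines a morphism $\phi \colon Y \to \P(\Lambda)$, and $\delta(E_i) = \dim\phi(E_i)$ whenever $d_i>0$. If $\ord_E(\fm_x) = 1$, then the center of $E$ on $Y$ lies in some $E_i$ with $d_i = 1$. Therefore
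\begin{equation}
\label{e:sigma}
\sigma_x(X) = \max\{\dim\phi(E_i) \mid d_i = 1\}.
\end{equation}

Let $h_1,\dots,h_{n-2} \in \Lambda$ be general. For $2 \le k \le n$, let $X_k \subset X$ be defined by $h_1,\dots,h_{n-k}$, and let $Y_k \subset Y$ be the inverse image under $\phi$ of the corresponding linear space. By Bertini's theorems, $X_k \setminus \{x\}$ is normal, $Y_k$ is smooth and transversal to the strata of $\sum E_i$, and $Y_k \to X_k$ is birational. A divisor $E_i$ over $x$ meets $Y_k$ if and only if $\dim \phi(E_i) \ge n-k$.

As $X$ need not be Cohen--Macaulay, $X_k$ may fail to be normal at $x$. Let $V_k$ be its normalization. The following lemma is a standard application of the results of \cite{Gro68}.

\begin{lem}
\label{l:normal}
There is only one point $v \in V_3$ over $x$. If $V_3$ is Cohen--Macaulay at $v$, then $\O_{V_3,v} = \O_{X,x}/(h_1,\dots,h_{n-3})$, and in particular $\edim_x X \le \edim_v V_3 + n-3$.
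\end{lem}

\begin{proof}
Let $R_k$ be the semilocal ring of $V_k$ at the points over $x$. Fix $3 \le k < n$ and write $h = h_{n-k}$. The natural map $R_{k+1}/(h) \to R_k$ is finite, and its kernel and cokernel have finite length.

Suppose that $R_{k+1}$ is local. Its completion is a normal domain of dimension at least $4$. By Grothendieck's connectedness theorem, the punctured spectrum of $\widehat R_{k+1}/(h)$ is connected, and so $R_k$ is local. Descending induction on $k$ gives the first assertion.

Now suppose that $R_k$ has depth at least $3$, and write $R = R_{k+1}$. Then $H^2_\fm(R/(h)) = H^2_\fm(R_k) = 0$. Since $R$ is normal, we obtain an exact sequence
\[
0 \to H^1_\fm(R/(h)) \to H^2_\fm(R) \xrightarrow{\ h\ } H^2_\fm(R) \to 0.
\]
By Grothendieck's finiteness theorem, $H^2_\fm(R)$ has finite length, because $R$ is normal of dimension at least $3$. It therefore vanishes by Nakayama's lemma. Thus $R$ has depth at least $3$ and $R/(h)$ has depth at least $2$, and the latter implies that $R/(h) = R_k$. Ascending induction on $k$ gives the second assertion.
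\end{proof}

\begin{proof}[Proof that $(1)$ implies $(2)$]
After shrinking $X$, we have $a_i \ge 0$ for all $i$, and $a_i \ge n-1$ whenever $d_i>0$. By \eqref{e:sigma}, one of the divisors, say $E_0$, has $d_0 = 1$ and meets $Y_3$.

Let $V$ be a neighborhood of $v$ in $V_3$, and let $B$ be the closure of the restriction of $\D$ to $V \setminus \{v\}$. If $x \in \Supp\D$, then $v \in \Supp B$. By adjunction, $K_V+B$ is $\R$-Cartier, and its pull-back to $Y_3$ is
\[
K_{Y_3} + \sum_i \big(1 - a_i + (n-3)d_i\big)E_i|_{Y_3}.
\]

We check the hypotheses of Theorem~\ref{t:3fold} for $t = h_{n-2}$. Any component $F_0$ of $E_0 \cap Y_3$ is a simple divisor, and $a_{F_0}(V,B) = a_0-(n-3)$. Let $F$ be an arbitrary simple divisor, and let $e_i = \ord_F(E_i|_{Y_3})$. Then $\sum d_ie_i = \ord_F(\fm_x) = 1$. Since $(Y_3,\sum E_i|_{Y_3})$ is log canonical, we get
\[
a_F(V,B) \ge \sum_i \big(a_i - (n-3)d_i\big)e_i = \sum_i a_ie_i - (n-3) \ge 2.
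\]

If $V$ is smooth at $v$, then $X$ is smooth at $x$ by Lemma~\ref{l:normal}, and we conclude by Theorem~\ref{t:IR}. Assume that $V$ is singular at $v$. By Theorem~\ref{t:3fold}, we have $x \notin \Supp\D$ and $a_0 \in \Z$, and $V$ is canonical, hence Cohen--Macaulay, at $v$. In particular $K_X$ is $\Q$-Cartier at $x$. Let $r$ be its index.

If $r=1$, then $K_V$ is Cartier at $v$. Theorem~\ref{t:3fold}(3) and Lemma~\ref{l:normal} give $\edim_xX \le n+1$, and again we conclude by Theorem~\ref{t:IR}. The implication is now proved whenever the canonical divisor is Cartier.

It remains to exclude the case $r>1$. Let $x^\sharp \in X^\sharp$ be the index one cover of $x \in X$. We have $\mld_{x^\sharp}(X^\sharp) \ge n-1$ by \cite[5.20]{KM98}. A generator of $\O_X(rK_X)$ has order $r(a_0-1)$ along $E_0$. As this is divisible by $r$, the cover is unramified at the valuation $\ord_{E_0}$. A divisor $E^\sharp$ lying above $E_0$ therefore satisfies $\ord_{E^\sharp}(\fm_x) = 1$, and hence $\ord_{E^\sharp}(\fm_{x^\sharp}) = 1$. For a divisor of order one along the maximal ideal, $\delta$ is the transcendence degree of the field generated by the residues of the ratios of functions of order one. It follows that
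\[
\sigma_{x^\sharp}(X^\sharp) \ge \delta(E^\sharp) \ge \delta(E_0) \ge n-3.
\]
By the case already proved, $X^\sharp$ is smooth or cDV at $x^\sharp$. In particular it is canonical, and $X = X^\sharp/\mu_r$ is as in Section~\ref{s:hq}.

Let $g$ be a generator of $\mu_r$. Since $\dim\Fix(g) \le n-2$, Lemma~\ref{l:inverse} gives
\[
\alpha(g) + \alpha(g^{-1}) \le 2n-2.
\]
By Proposition~\ref{p:arcs}, both terms are at least $\mld_x(X) \ge n-1$. Hence $\alpha(g) = n-1$ is an integer. The residue of $\theta$ is then an invariant generator of the canonical sheaf of $X^\sharp$. So $K_X$ is Cartier at $x$, a contradiction.
\end{proof}

\begin{proof}[Proof that $(2)$ implies $(1)$]
The bound on the minimal log discrepancy is part of Theorem~\ref{t:IR}, and $\sigma_x(X) = n-1$ at a smooth point. Assume that $X$ is cDV at $x$. Then $X_2$ and $X_3$ are normal. If some divisor over $x \in X_k$ has order one along $\fm_x$, then $Y_k$ meets some $E_i$ with $d_i=1$, and so $\sigma_x(X) \ge n-k$ by \eqref{e:sigma}. It is thus enough to find such a divisor for $k=2$ or $k=3$.

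If $X_2$ is not of type $E_8$, its fundamental cycle has a reduced component, and we are done. Otherwise $X_3$ is given in suitable analytic coordinates by
\[
z_1^2 + z_2^3 + z_2\,p(z_3,t) + q(z_3,t) = 0, \qquad \mult_0 p \ge 4, \quad \mult_0 q = 5.
\]
After a linear change of $z_3$ and $t$, we may assume that $z_3$ divides the quintic part of $q$. Substitute $(z_1,z_2,z_3) = (t^3u_1,t^2u_2,t^2u_3)$ and divide by $t^6$. We obtain a birational chart
\[
u_1^2 + u_2^3 + c_1u_2 + c_2u_3 + c_3 + t\cdot(\cdots) = 0,
\]
where the $c_i$ are constants. The divisor $\{t=0\}$ of this chart is reduced and is contracted to $x$, so it has order one along $\fm_x$.
\end{proof}

\section{Proofs of the corollaries}

Recall that the \emph{Mather log discrepancy} $\widehat a_E(X)$ of a prime divisor $E$ on a resolution $Y \to X$ is one plus the least order along $E$ of a form $df_1 \wedge\dots\wedge df_n$ with $f_i \in \O_X$. The minimal Mather log discrepancy at $x$ is the least of these numbers for $E$ over $x$.

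\begin{proof}[Proof of Corollary~\ref{c:cases}]
By Theorem~\ref{t:main}, it suffices to show that $\sigma_x(X) \ge n-3$.

In case (1), the blow-up or the normalized blow-up of $x$ is regular at the generic point of the given component. This component defines a divisor $E$ with $\ord_E(\fm_x) = 1$ and $\delta(E) = n-1$.

In case (2), let $E$ be a divisor over $x$ with $\widehat a_E(X) \le n+2$, and let $d = \ord_E(\fm_x)$. Let $z$ be an equation of $E$ at a general point, and write a set of generators of $\fm_x$ as $x_i = z^du_i$. Since $dx_i \in z^d\,\Omega_Y(\log E)$, we have $\widehat a_E(X) \ge nd$. As $n \ge 3$, this forces $d=1$. The forms
\[
\frac{dx_i}{z} = u_i\frac{dz}{z} + du_i
\]
span a subspace of dimension $\delta(E)+1$ in the fiber of $\Omega_Y(\log E)$ at a general point of $E$, this being the dimension of the cone over the center of $E$ in $\P(T_xX)$. The wedge product of any $n$ of them is therefore divisible by $z^{n-\delta(E)-1}$ in $\Omega_Y^n(\log E)$. Hence
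\[
n+2 \ge \widehat a_E(X) \ge 2n-\delta(E)-1,
\]
which gives $\delta(E) \ge n-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:link}]
We follow the argument used in \cite{McL16,dFT16} for the standard sphere. Let $(L,\xi)$ be the link of a normal isolated singularity with $H^1(L;\Q) = 0$ and $c_1(\xi) = 0$. By \cite[Lemma~3.3 and Theorem~1.1]{McL16}, the singularity is numerically $\Q$-Gorenstein, so its minimal log discrepancy $a$ is defined. Moreover, there is a contact invariant of $(L,\xi)$ that equals $2a-2$ if $a \ge 1$ and is negative otherwise.

The link of an isolated hypersurface singularity of dimension $n \ge 3$ is simply connected and has $c_1(\xi) = 0$. The above therefore applies both to the given cDV singularity and to $X$, and shows that $a = n-1$ for $X$. A numerically $\Q$-Gorenstein singularity with positive log discrepancies is $\Q$-Gorenstein \cite[Corollary~1.4]{BdFFU15}, so $\mld_x(X) = n-1$ in the usual sense. In particular $X$ is not smooth at $x$, and Theorem~\ref{t:main} shows that it is cDV.
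\end{proof}

\end{document}
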